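\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{hypothesis}{Hypothesis H}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Rbin}{\rank_{\mathrm{bin}}}

\begin{document}

\title{The Running Time of Testing Matrix Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parnas recently showed that binary rank at most $d$ can be tested with $\poly(d/\epsilon)$ queries, in time $2^{O(d^2)}\poly(1/\epsilon)$. We prove that the exponent $2$ in this running time is optimal even when $\epsilon$ is a fixed constant, unless 3SAT with $N$ clauses can be solved in randomized time $2^{N^{1-\Omega(1)}}$.

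We prove the same lower bound for tolerant testing of the ordinary rank over every field, that is, for estimating the rigidity of an $n\times n$ matrix up to $\epsilon n^2$. Over finite fields it is matched by a $2^{O(d^2)}$ time algorithm. Thus testing the ordinary rank takes polynomial time, while estimating the distance to it has an exponent quadratic in $d$.

Both bounds follow from unconditional reductions which encode a formula with $N$ clauses in a matrix with $d=\sqrt N\polylog N$, in a way that survives changing a constant fraction of the entries.
\end{abstract}

\section{Introduction}

There are several ways to say that a matrix has low rank, and their algorithmic behavior differs greatly. The {\em rank} of $M$ over a field $\F$, denoted $\rank_\F(M)$, is the least $d$ such that $M=A\cdot B$ for matrices over $\F$ with $d$ columns and $d$ rows, respectively. If $M$, $A$ and $B$ must all be $0,1$ matrices and the product is taken over the integers, we obtain the {\em binary rank} $\Rbin(M)$. It equals the least number of disjoint rectangles whose union is the set of $1$-entries of $M$, or in graph terms, the biclique partition number. The rank is found by Gaussian elimination, whereas the binary rank is $NP$-hard to compute~\cite{JR}.

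Property testing~\cite{RS,GGR} and its tolerant version~\cite{PRR} relax these problems. Let $\dist(M,M')$ be the fraction of positions in which $M$ and $M'$ differ. The {\em distance of $M$ to rank $d$} is the minimum of $\dist(M,M')$ over the matrices $M'$ of rank at most $d$, for the rank function under discussion. We say that $M$ is {\em $\epsilon$-far} from rank $d$ if this distance is at least $\epsilon$. Over a field, the distance is the normalized {\em rigidity} of $M$~\cite{Val77}.

\begin{definition}
Consider a randomized algorithm with input $d$ and query access to an $n\times n$ matrix $M$. It is an {\em $\epsilon$-tester} if, with probability at least $2/3$, it accepts when $M$ has rank at most $d$ and rejects when $M$ is $\epsilon$-far from rank $d$. It is an {\em $\epsilon$-estimator} if, with probability at least $2/3$, it outputs the distance of $M$ to rank $d$ up to an additive $\epsilon$.
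\end{definition}

The number of queries needed for testing is now known to be polynomial. For the ordinary rank this was shown by Krauthgamer and Sasson~\cite{KS}, with improvements in~\cite{LWW,BLWZ}. For the binary rank, Parnas, Ron and Shraibman~\cite{PRS} and Bshouty~\cite{Bsh23} gave bounds exponential in $d$. Parnas~\cite{Par} then gave a tester with $\tilde O(d^3/\epsilon^2)$ queries, and Bshouty~\cite{Bsh26} gave a non-adaptive one-sided tester with $\tilde O(d^4/\epsilon^2)$ queries. For graph properties in general, Carenini and Seth~\cite{CS} showed that estimation needs only polynomially more queries than testing.

The running time is another matter. The ordinary rank can be tested in time $\poly(d/\epsilon)$, but the tester of~\cite{Par} takes time $2^{O(d^2)}\poly(1/\epsilon)$. This is no better than the exact algorithm of Chandran, Issac and Karrenbauer~\cite{CIK}. Gaps between query and time complexity are common in property testing, and lower bounds explaining them are scarce (see Ferreira Pinto, Palit and Raskhodnikova~\cite{FPR}). The usual argument, due to~\cite{GGR}, takes $\epsilon$ so small that the tester must solve the exact problem. It says nothing about a fixed $\epsilon$, where one hopes that ignoring a constant fraction of the matrix saves time.

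We show that it saves essentially nothing, under the following assumption.

\begin{hypothesis}
There is no $\delta>0$ for which 3SAT on formulas with $N$ clauses has a bounded error randomized algorithm running in time $2^{O(N^{1-\delta})}$.
\end{hypothesis}

We avoid the stronger Exponential Time Hypothesis, a refutation of which was announced in October 2026~\cite{OAI} (see also~\cite{MIT}). As far as we know, Hypothesis~H is not affected by that work.

\begin{theorem}\label{thm:binary}
There is a constant $\epsilon_0>0$ such that, under Hypothesis~H, no $\epsilon_0$-tester for the binary rank runs in time $2^{O(d^{2-\delta})}\poly(n)$, for any $\delta>0$. Unless $NP\subseteq BPP$, no $\epsilon_0$-tester runs in time $\poly(d,\log n)$.
\end{theorem}

The tester may be adaptive, may have two-sided error, and may read the whole matrix. Hence the exponent $2$ in~\cite{Par} is optimal. The theorem also applies to the second algorithm of~\cite{Par}, which finds an approximate binary decomposition, since such a decomposition can be verified in time $\poly(n)$.

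Our second result concerns the ordinary rank.

\begin{theorem}\label{thm:field}
There is a constant $\epsilon_1>0$ such that the following holds for every field $\F$, even when the input is a $0,1$ matrix. Under Hypothesis~H, no $\epsilon_1$-estimator for $\rank_\F$ runs in time $2^{O(d^{2-\delta})}\poly(n)$, for any $\delta>0$. Unless $NP\subseteq BPP$, none runs in time $\poly(d,\log n)$.

Conversely, for every fixed finite field and fixed $\epsilon>0$ there is an $\epsilon$-estimator with $O(d^3)$ queries and running time $2^{O(d^2)}$.
\end{theorem}

Thus, for the ordinary rank, the polynomial relation between testing and estimation fails for running time. The lower bound holds as well for estimating the distance to non-negative rank $d$. The upper bound is a routine application of exhaustive sampling~\cite{AKK,GGR}, and we include it to show that the exponent is right.

The closest earlier result is that of Aaronson, Impagliazzo and Moshkovitz~\cite{AIM}. They reduce 3SAT to free games in which the answers have about $\sqrt N$ bits. Rank problems are free games in which a row and a column answer with vectors of length $d$. However, the verifier of~\cite{AIM} applies a different, elaborate predicate to each pair of questions, whereas ours can only compare an inner product with one bit. Low rank approximation with small {\em relative} error is studied in~\cite{Ban}. We know of no earlier lower bound with an exponent superlinear in $d$, for testing or for estimation, when the additive error is constant.

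\subsection*{Overview of our Reductions}

In both reductions $d=\Theta(K)$, where $K=\sqrt N\polylog N$. The difficulty is to store $K^2$ bits in only $O(K)$ rectangles, when an adversary may discard a constant fraction of these rectangles and use them for anything else.

\begin{enumerate}
\item {\bf Split the formula between rows and columns:}
Clauses are given to the rows of an array and variables to its columns. Each line has a small circuit to satisfy, and a row and a column compete for the position where they cross.

\item {\bf Use the same shapes in every line:}
We encode all these circuits by a single constraint graph. This gives a tiling problem with $\Theta(K^2)$ tiles, all copies of only $O(K)$ shapes. The vertical tiles of one shape form a single rectangle, and so do the horizontal ones.

\item {\bf Scatter the cells:}
The cells to be tiled are placed at random. As a result, no matrix of rank $\delta K$ can have its support concentrated on them, which makes the adversary's spare rectangles useless.

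\item {\bf Frame the matrix:}
We add rows and columns that are random unions of shapes. They force every good approximation to spend almost all of its rank on the intended shapes. For the binary rank this is proved by counting rectangles, and over a field by linear algebra.
\end{enumerate}

\section{Preliminaries}

We write $[s]=\{1,\ldots,s\}$, and $h$ is the binary entropy function. The {\em support} of a matrix is the set of positions of its nonzero entries. For a $0,1$ matrix, $\Rbin$ is an upper bound on the rank over every field and on the non-negative rank. Throughout, $N$ is sufficiently large, and {\em with high probability} means with probability $1-o(1)$ as $N\to\infty$.

We use the following results. The first combines the short PCPs of Ben-Sasson and Sudan~\cite{BS} and Dinur~\cite{Din} with the degree reduction of~\cite{PY}.

\begin{fact}\label{fact:pcp}
There are constants $B,\gamma_0>0$ and a polynomial time algorithm mapping a 3CNF formula with $N$ clauses to one with $N'$ clauses, where $N\le N'\le N\polylog N$. In the new formula each variable occurs at most $B$ times, and no clause repeats a variable. If the original formula is satisfiable then so is the new one. Otherwise, every assignment falsifies at least $\gamma_0N'$ of the new clauses.
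\end{fact}

\begin{fact}[Short assignment testers~\cite{Din}, see also~\cite{GM}]\label{fact:pcpp}
There are a finite alphabet $\Sigma\supseteq\{0,1\}$ and a polynomial time algorithm mapping a circuit $\Psi$ of size $s$ to at most $s\polylog s$ constraints over $\Sigma$. Each constraint involves two variables, which are inputs of $\Psi$ or auxiliary variables. Every satisfying input of $\Psi$ extends to an assignment satisfying all constraints. If a $0,1$ input has relative distance at least $\rho$ from every satisfying input, then each of its extensions violates an $\Omega(\rho)$ fraction of the constraints.
\end{fact}

\begin{fact}[R\'onyai, Babai and Ganapathy~\cite{RBG}]\label{fact:zero}
Let $f_1,\ldots,f_m$ be polynomials of degree at most $2$ in $v$ variables over a field $\F$. As $z$ ranges over $\F^v$, the set $\{i : f_i(z)=0\}$ takes at most $\binom{2m+v}{v}$ values.
\end{fact}

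We also use three standard objects, each constructible in polynomial time: universal circuits of size $O(s\log s)$ for circuits of size $s$~\cite{Val76}; systematic binary codes of constant rate and constant relative distance with linear size encoding circuits~\cite{Spi}; and bounded degree graphs of every order with edge expansion $\Omega(1)$.

\section{From a formula to a tiling problem}

Fix a 3CNF formula $\Phi$ with $N$ clauses.

\subsection{Splitting the formula between rows and columns}

\begin{lemma}\label{lem:array}
In polynomial time one can compute an integer $k$ with $\sqrt N\le k\le\sqrt N\polylog N$, and satisfiable circuits $\phi_1,\ldots,\phi_k,\psi_1,\ldots,\psi_k$ with $k$ inputs and size $O(k)$, with the following property. Call a pair $x,y\in\{0,1\}^{k\times k}$ {\em valid} if column $j$ of $x$ satisfies $\psi_j$ and row $i$ of $y$ satisfies $\phi_i$, for all $i,j$. If $\Phi$ is satisfiable, then some valid pair has disjoint supports. Otherwise, the supports of every valid pair share $\Omega(k^2)$ positions.
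\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:pcp}. Color the variables with $2B+1$ colors so that variables in a common clause get different colors. Cut the color classes into $O(\sqrt{N'})$ groups, each with at most $\lceil\sqrt{N'}\rceil$ variables. Every clause touches a common group with $O(\sqrt{N'})$ other clauses. So we can greedily divide the clauses into $O(\sqrt{N'})$ classes in which no two clauses touch the same group.

Let $k=\Theta(\sqrt{N'})$ be at least $\sqrt{N'}$ and at least the numbers of groups and classes. Place each occurrence of a variable of group $j$ in a clause of class $i$ at position $(i,j)$. No position receives two occurrences.

The circuit $\phi_i$ checks that every clause of class $i$ has a $1$ at one of its positions. The circuit $\psi_j$ checks that every variable of group $j$ has $1$'s at all its positive occurrences or at all its negative occurrences. Both have size $O(k)$ and accept the all-one vector.

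Given a satisfying assignment, let $x$ mark the false literals and $y$ the true ones. This is a valid pair with disjoint supports. Conversely, let $x,y$ be valid. Set a variable to false if $x$ marks all its positive occurrences, and to true otherwise. Then $x$ marks every false literal, so every falsified clause has a position marked by both $x$ and $y$. If $\Phi$ is unsatisfiable, there are at least $\gamma_0N'=\Omega(k^2)$ such clauses.
\end{proof}

\subsection{One constraint graph for all the circuits}

A {\em constraint graph} over $\Sigma$ is a loopless multigraph whose edges carry binary relations on $\Sigma$. We need one graph that serves all $2k$ circuits, with only the lists of permitted labels depending on the circuit. The idea of fixing the graph in advance appears in the universal factor graphs of Feige and Jozeph~\cite{FJ}.

\begin{lemma}\label{lem:universal}
In polynomial time one can construct a bounded degree constraint graph with vertex set $V\supseteq T=[k]\times[P]$, where $\log_2k\le P\le\polylog k$ and $|V|=O(kP)$. For each circuit $\phi$ of Lemma~\ref{lem:array} one can also compute nonempty lists $\Lambda_\phi(v)\subseteq\Sigma$, $v\in V$, such that:
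\begin{enumerate}
\item If $\phi(x)=1$, then some labeling from the lists satisfies all constraints and gives every $(i,\alpha)\in T$ the label $x_i$.
\item If a labeling from the lists violates $\nu$ constraints, then there is an $x$ with $\phi(x)=1$ such that all but $O(\nu)$ of the vertices $(i,\alpha)\in T$ have label $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U(x,\pi)$ be a universal circuit, and let $\pi_\phi$ be the program of $\phi$. After padding, encode programs by a systematic code $\mathrm{Enc}$ of length $m=kP_0$ and distance $\Omega(m)$, where $\log_2k\le P_0=O(\log k)$.

Let $\Psi(w,z)$, with $w,z\in\{0,1\}^m$, accept if $w$ consists of $P_0$ copies of some $x\in\{0,1\}^k$, $z=\mathrm{Enc}(\pi)$ for some $\pi$, and $\mathcal U(x,\pi)=1$. This circuit has size $O(m)$. Apply Fact~\ref{fact:pcpp} to it, and let $m'$ be the number of constraints. By repeating them we may assume $m'\ge m$. Set $P_1=\lceil m'/m\rceil$ and $P=P_0P_1$.

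Replace each variable by a cloud with one vertex for each of its occurrences. Add $P_1$ extra vertices to the cloud of each input variable. Every constraint now joins its two occurrences, and inside each cloud we place an expander with equality constraints. The $P$ extra vertices that belong to copies of $x_i$ are named $(i,1),\ldots,(i,P)$. The graph has bounded degree and at most $4kP$ vertices.

The list is $\{0,1\}$ in the clouds of $w$, the single appropriate bit of $\mathrm{Enc}(\pi_\phi)$ in the clouds of $z$, and $\Sigma$ elsewhere. Item~1 is immediate.

For Item~2, assign to each variable the most common label in its cloud. By expansion, only $O(\nu)$ vertices disagree with this assignment, so it violates $O(\nu)$ of the $m'$ constraints. Its input part $(w,\mathrm{Enc}(\pi_\phi))$ is therefore within Hamming distance $O(\nu m/m')=O(\nu/P_1)$ of a satisfying input $(w',z')$ of $\Psi$.

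Let $c>0$ be a small constant. If $\nu\le ckP$, this distance is less than that of the code, and so $z'=\mathrm{Enc}(\pi_\phi)$. Then $w'$ consists of copies of an $x$ with $\phi(x)=1$, and at most $O(\nu)+P_1\cdot O(\nu/P_1)$ vertices of $T$ disagree with $x$. If $\nu>ckP$, any satisfying $x$ will do, since $|T|=kP$.
\end{proof}

\subsection{Scattered tiles}

\begin{definition}
A {\em tiling instance} consists of a set $G$, a family $\cS$ of nonempty subsets of $G$ called {\em shapes}, a set $\cL\subseteq G\times G$ of {\em live} cells, and a set of {\em allowed} tiles. A {\em tile} is either a vertical tile $s\times\{j\}$ or a horizontal tile $\{i\}\times s$, where $s\in\cS$ and $i,j\in G$; the orientation is part of the tile. Allowed tiles contain only live cells. The instance has {\em degree} $\Delta$ if each shape has at most $\Delta$ elements and each element is in at most $\Delta$ shapes.
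\end{definition}

Take the graph of Lemma~\ref{lem:universal} and let $K=|T|=kP$. A {\em conflict} is a pair $\{(v,\sigma),(v',\sigma')\}$ such that the labels $\sigma,\sigma'$ violate a constraint between $v$ and $v'$. Let $F$ be the set of conflicts.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Construction 1: The tiling instance of $\Phi$.}
\begin{enumerate}
\item Let $G$ be the disjoint union of $T$ and $(V\cup F)\times\{0,1\}$. We call $(e,0),(e,1)$ the two {\em copies} of $e\in V\cup F$.
\item For $v\in V$ and $\sigma\in\Sigma$, let $G_{v,\sigma}\subseteq G$ contain both copies of $v$ and both copies of each conflict containing $(v,\sigma)$. If $v\in T$ and $\sigma=1$, it also contains the element $v$ of $T$. The shapes are the singletons and the nonempty subsets of the sets $G_{v,\sigma}$.
\item Make the following choices independently. Each cell of $T\times T$ is live with probability $1/2$. For each $t\in T$ and $e\in V\cup F$, a uniformly chosen one of $((e,0),t),((e,1),t)$ is live, and so is a uniformly chosen one of $(t,(e,0)),(t,(e,1))$. No other cell is live.
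\item For $t=(j,\beta)\in T$, $v\in V$ and $\sigma\in\Lambda_{\psi_j}(v)$, the live cells of $G_{v,\sigma}\times\{t\}$ form an allowed vertical tile. For $t=(i,\alpha)\in T$, $v\in V$ and $\sigma\in\Lambda_{\phi_i}(v)$, the live cells of $\{t\}\times G_{v,\sigma}$ form an allowed horizontal tile. These are the {\em label tiles}.
\item A live cell is a {\em vertex cell} if its row or column is a copy of a vertex. Every other live cell forms, by itself, an allowed vertical tile.
\end{enumerate}
\end{minipage}}
\end{center}

The instance has constant degree, which we denote by $\Delta\ge2$, and $K\le|G|\le|\cS|=O(K)$.

\begin{lemma}\label{lem:tiling}
There is a constant $\gamma\in(0,1)$ such that:
\begin{enumerate}
\item If $\Phi$ is satisfiable, then $\cL$ is a disjoint union of allowed tiles.
\item If $\Phi$ is unsatisfiable, then with high probability every family of disjoint allowed tiles misses at least $\gamma K^2$ live cells.
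\item For every $\eta>0$ there is a $\delta>0$ such that, for each field $\F$, with high probability the support $Z$ of every $G\times G$ matrix of rank at most $\delta K$ over $\F$ satisfies
$$|Z\cap\cL|\le|Z\setminus\cL|+\eta K^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For Item~1, take a valid pair $x,y$ with disjoint supports. In column $(j,\beta)$ use the label tiles of the labeling that Lemma~\ref{lem:universal} provides for column $j$ of $x$. In row $(i,\alpha)$ do the same for row $i$ of $y$. Tiles in the same line are disjoint, since no constraint is violated. The cell $((i,\alpha),(j,\beta))$ is in a vertical tile only if $x_{i,j}=1$, and in a horizontal tile only if $y_{i,j}=1$. So all these tiles are disjoint. They cover the vertex cells, and we cover the remaining live cells one by one.

For Item~2, consider any choice of vectors $x^{(j,\beta)}\in\psi_j^{-1}(1)$ and $y^{(i,\alpha)}\in\phi_i^{-1}(1)$, and let
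$$O=\bigl\{((i,\alpha),(j,\beta)) : x^{(j,\beta)}_i=y^{(i,\alpha)}_j=1\bigr\}.$$
Applying Lemma~\ref{lem:array} to each of the $P^2$ pairs $\alpha,\beta$ gives $|O|=\Omega(K^2)$. There are at most $2^{2kK}=2^{o(K^2)}$ choices of the vectors. By Hoeffding's inequality and a union bound, with high probability at least a third of every such set $O$ is live. Assume that this holds.

Let a family of disjoint allowed tiles miss $\mu$ live cells, of which $\mu_t$ are vertex cells in column $t=(j,\beta)$. If the cell of a vertex $v$ in this column is covered, then it is covered by a label tile of $v$, and we give $v$ a label that produces this tile. The other $\mu_t$ vertices get arbitrary labels from their lists. Two covered vertices cannot violate a constraint, since their tiles would share the live copy of a conflict. So $O(\mu_t)$ constraints are violated.

By Lemma~\ref{lem:universal}, there is an $x^t\in\psi_j^{-1}(1)$ such that all but $O(\mu_t)$ vertices $(i,\alpha)\in T$ are covered and have label $x^t_i$. Define the vectors $y^t$ from the rows in the same way, and let $O$ be the resulting set. All but $O(\mu)$ live cells of $O$ lie in a vertical label tile of the family, and all but $O(\mu)$ lie in a horizontal one. No cell lies in both. Hence $\mu=\Omega(K^2)$.

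For Item~3, fix $Z$. The quantity $|Z\cap\cL|-|Z\setminus\cL|$ is a sum of $O(K^2)$ bounded independent variables, and its mean is at most $0$. It therefore exceeds $\eta K^2$ with probability at most $e^{-\Omega(\eta^2K^2)}$. The entries of a matrix of rank at most $r=\lfloor\delta K\rfloor$ are quadratic polynomials in $2|G|r$ variables. By Fact~\ref{fact:zero}, such matrices have at most $2^{O(h(\delta)K^2)}$ supports. A union bound completes the proof when $\delta$ is small.
\end{proof}

\section{Framing a matrix}\label{sec:frame}

Both reductions use the following operation. Let $\Gamma$ be a finite set of {\em types}, let $\mathcal A$ be a family of subsets of $\Gamma$ called {\em atoms}, and let $p=1/L$ for an integer $L$. A {\em seed} is an element $\omega$ of $\Omega=[L]^{\mathcal A}$. It {\em marks} an atom $a$ if $\omega_a=1$, and it {\em keeps} $a$ if it marks $a$ and no other atom that meets $a$. Let $z_\omega\in\{0,1\}^\Gamma$ be the indicator of the union of the kept atoms, which are pairwise disjoint.

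\begin{definition}
The {\em frame} of a matrix $M_0\in\{0,1\}^{\Gamma\times\Gamma}$ has an {\em inner} row, an {\em outer} row, an inner column and an outer column for each pair in $\Gamma\times\Omega$. Its entry in a row $(u,\omega)$ and a column $(u',\omega')$ is given by
$$
\begin{array}{c|cc}
&\text{inner column}&\text{outer column}\\ \hline
\text{inner row}&M_0(u,u')&z_{\omega'}(u)\\
\text{outer row}&z_\omega(u')&0
\end{array}
$$
\end{definition}

The frame has order $n=2|\Gamma||\Omega|$. In our applications $|\Gamma|$ and $|\mathcal A|$ are $\Theta(K)$ and $L$ is a constant. So $n=2^{\Theta(K)}$, and each entry can be computed in time $\poly(K)$.

A {\em selection} picks one inner row and one inner column of each type, and we identify these with $\Gamma$. A selection defines four blocks, in which the rows are selected or outer and the columns are selected or outer. Choosing it uniformly at random gives the following.

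\begin{lemma}\label{lem:select}
If non-negative numbers with average $\mu$ are attached to the entries of a frame, then for some selection their averages over the four blocks sum to at most $4\mu$.
\end{lemma}

\section{Using the tiles to bound the time of testing the binary rank}

Each shape is attached to a copy of the $4\times4$ matrix whose rows have supports $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{4,1\}$. We call this matrix the {\em square}. It is the standard example of rank $3$ and binary rank $4$, and gadgets with two competing optimal decompositions go back to~\cite{JR}. Its $1$-entries are the edges of a cycle of length $8$, and a rectangle of $1$'s is contained in the pair of edges at one vertex. Thus, {\em covering the $1$-entries of the square takes at least four rectangles, and four suffice only if they are the four rows or the four columns.}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
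\textbf{Construction 2: The matrix $M$ for the binary rank.}
\begin{enumerate}
\item Let $\Gamma$ consist of $G$ and four {\em private} elements $s_1,s_2,s_3,s_4$ for each $s\in\cS$.
\item The atoms of $s$ are the {\em long} atom $s\cup\{s_1,s_2\}$ and the {\em short} atoms $\{s_2,s_3\}$, $\{s_3,s_4\}$, $\{s_4,s_1\}$.
\item $M_0$ is $1$ on the live cells, on $\{s_1,\ldots,s_4\}\times\{j\}$ for each allowed vertical tile $s\times\{j\}$, and on $\{i\}\times\{s_1,\ldots,s_4\}$ for each allowed horizontal tile $\{i\}\times s$. It is $0$ elsewhere.
\item Let $M$ be the frame of $M_0$, and set $d=8|\cS|$.
\end{enumerate}
\end{minipage}}
\end{center}

Here $p$ is a small constant chosen at the end of the section, and the constants hidden by $O(\cdot)$ do not depend on it. Each atom has at most $\Delta'=\Delta+2$ elements, and each type is in at most $\Delta'$ atoms. So for small $p$ a random seed keeps any given atom with probability at least $p/2$.

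\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $\Rbin(M)\le d$.
\end{lemma}

\begin{proof}
Fix a partition of $\cL$ into allowed tiles. Each column takes some atoms. An outer column takes the atoms kept by its seed. An inner column of type $j\in G$ takes two atoms for every allowed vertical tile $s\times\{j\}$. These are the long atom and $\{s_3,s_4\}$ if the tile is in the partition, and $\{s_2,s_3\}$ and $\{s_4,s_1\}$ otherwise. Rows take atoms in the same way, using the horizontal tiles.

For each atom $a$ form two rectangles. The first consists of the inner rows with type in $a$ and the columns that take $a$. The second consists of the rows that take $a$ and the inner columns with type in $a$. These $d$ rectangles partition the $1$-entries of $M$.
\end{proof}

\subsection{Most rectangles are atoms}

Set $\epsilon_0=p^4/5$. Suppose that $\dist(M,M')<\epsilon_0$, and that the $1$-entries of $M'$ are partitioned into at most $d$ rectangles. An {\em error} is a position where $M$ and $M'$ differ. By Lemma~\ref{lem:select}, fix a selection in which at most a $4\epsilon_0$ fraction of each block are errors. For a rectangle $R$, let $I_R,J_R\subseteq\Gamma$ be its selected rows and its selected columns.

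Call $R$ {\em vertical} if it contains at least a $p^2$ fraction of the outer columns, and {\em horizontal} if it contains at least a $p^2$ fraction of the outer rows. No rectangle is both, since the outer block of $M$ is zero and $p^4>4\epsilon_0$. An atom is {\em vertically represented} if it is a disjoint union of nonempty sets $I_R$ with $R$ vertical. Horizontal representation is defined likewise, using the sets $J_R$.

\begin{lemma}\label{lem:represent}
All but $O(pK)$ atoms are vertically represented, and the same holds horizontally.
\end{lemma}

\begin{proof}
Pick a uniformly random outer column $c$, and let $e$ be its number of errors in the selected rows. Then $\E[e]=O(p^4K)$. The sets $I_R$ of the rectangles containing $c$ are disjoint. If an atom $a$ is kept by the seed of $c$ and is not vertically represented, then one of the following holds:
\begin{enumerate}
\item[(i)] Some element of $a$ is in none of these sets.
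\item[(ii)] A rectangle $R$ containing $c$ is not vertical and has $\emptyset\ne I_R\subseteq a$.
\item[(iii)] A rectangle $R$ containing $c$ has $I_R\cap a\neq\emptyset$ and $I_R\not\subseteq a$.
\end{enumerate}
The kept atoms are disjoint. So case~(i) accounts for at most $e$ atoms, and case~(ii) for at most $dp^2$ atoms in expectation.

For case~(iii), fix a rectangle $R$. Let $\ell=|I_R|$, let $n_R$ be the number of kept atoms meeting $I_R$, and let $e_R$ be the number of elements of $I_R$ in no kept atom. If $R$ contains $c$, these $e_R$ elements are errors. Hence the sum of $e_R$ over the rectangles containing $c$ is at most $e$. Define
$$\xi_R=\begin{cases}n_R,&\text{if }n_R\ge2\text{ and }\ell<(\Delta'+1)n_R,\\0,&\text{otherwise.}\end{cases}$$
We claim that $R$ accounts for at most $e_R+\xi_R$ atoms. If $n_R=1$ and $I_R$ is not inside the kept atom that it meets, then $e_R\ge1$. If $\ell\ge(\Delta'+1)n_R$, then $e_R\ge\ell-\Delta'n_R\ge n_R$. In all remaining cases $\xi_R=n_R$, which proves the claim.

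At most $\Delta'\ell$ atoms meet $I_R$. Thus, for every integer $m>\ell/(\Delta'+1)$,
$$\Pr[n_R\ge m]\le\binom{\Delta'\ell}{m}p^m\le\bigl(3\Delta'(\Delta'+1)p\bigr)^m .$$
Multiplying by $m$ and summing over $m\ge2$ gives $\E[\xi_R]=O(p^2)$.

Altogether, the expected number of kept atoms that are not vertically represented is $O(p^2K)$. Each atom is kept with probability at least $p/2$, and the lemma follows. The horizontal case is symmetric.
\end{proof}

Call $R$ {\em proper} if it is vertical and $I_R$ is an atom, or it is horizontal and $J_R$ is an atom.

\begin{lemma}\label{lem:proper}
All but $O(pK)$ rectangles are proper.
\end{lemma}

\begin{proof}
A {\em slot} is a shape together with one of the two orientations, so there are $d/4$ slots. We describe the vertical slots, the horizontal ones being symmetric. The vertical slot of $s$ {\em owns} $R$ if $R$ is vertical and $I_R$ lies inside an atom of $s$ and contains a private element. Each rectangle is owned by at most one slot. The slot is {\em sound} if all four atoms of $s$ are vertically represented. By Lemma~\ref{lem:represent}, only $O(pK)$ slots are unsound.

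For a sound slot, fix representations of its four atoms. An owned rectangle $R$ defines a rectangle in the square: its rows are the atoms whose representation uses $I_R$, and its columns are the private elements of $I_R$. These rectangles cover the $1$-entries of the square. So a sound slot owns at least four rectangles.

There are at most $d$ rectangles in all. Therefore only $O(pK)$ sound slots own more than four, and only $O(pK)$ rectangles are not owned by any slot. A vertical rectangle with $\emptyset\ne I_R\subseteq G$ is not owned, and $I_R$ is contained in at most $\Delta$ shapes. It follows that all but $O(pK)$ slots are sound, own exactly four rectangles, and use only these four in their representations.

Consider such a slot. Its four rectangles define the rows or the columns of the square. If they define the columns, then each of the four sets $I_R$ is used in a short atom, so it contains no element of $s$. This is impossible, since $s\neq\emptyset$ and the long atom is represented. So they define the rows, and each atom is represented by a single set. The four rectangles are therefore proper, and in total there are at least $d-O(pK)$ proper rectangles.
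\end{proof}

\subsection{Recovering a tiling}

\begin{theorem}\label{thm:reduction-binary}
Let $p$ be a sufficiently small constant. If $\Phi$ is satisfiable then $\Rbin(M)\le d$. Otherwise, with high probability $M$ is $\epsilon_0$-far from binary rank $d$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:complete}. Let $\Phi$ be unsatisfiable, and assume Items~2 and~3 of Lemma~\ref{lem:tiling}, the latter with $\F=\mathbb R$ and $\eta=\gamma/2$. Suppose that a matrix $M'$ as above exists, and let $e=O(p^4K^2)$ be the number of errors in $\Gamma\times\Gamma$.

For each proper vertical rectangle with $I_R=s\cup\{s_1,s_2\}$, take the tiles $s\times\{j\}$ with $j\in J_R\cap G$. Take horizontal tiles in the same way. These tiles are disjoint, and their union is exactly the part of $G\times G$ covered by proper rectangles. If one of them, say $s\times\{j\}$, is not allowed, then $(s_1,j)$ is an error. So at most $e$ of the tiles are not allowed, and we discard those.

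Let $Z$ be the part of $G\times G$ covered by the rectangles that are not proper. By Lemma~\ref{lem:proper}, it is the support of a real matrix of rank $O(pK)$, which is at most $\delta K$ for small $p$. Every cell of $Z\setminus\cL$ is an error. Hence $|Z\cap\cL|\le e+\gamma K^2/2$.

A live cell missed by the remaining tiles is an error, or lies in a discarded tile, or lies in $Z$. So at most $(\Delta+2)e+\gamma K^2/2$ live cells are missed. For small $p$ this is less than $\gamma K^2$, a contradiction.
\end{proof}

\section{Using the tiles to bound the time of estimating the distance}

Over a field, terms may cancel, and we can no longer count rectangles. We use a weighted problem instead, in which every tile that is used has a price. This is the device by which Arora, Babai, Stern and Sweedyk~\cite{ABSS} pass from exact cover to the nearest codeword problem. The weights are then removed by adding noise.

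Fix $p=1/(2\Delta^2)$ and $\eta=\gamma/(12\Delta^2)$. Let $\lambda\le1/(4\Delta^2)$ be a small power of $2$, to be chosen later. The constants hidden by $O(\cdot)$ depend neither on $\lambda$ nor on the field.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Construction 3: The matrix $M$ for distance estimation.}
\begin{enumerate}
\item Let $\Gamma$ consist of $G$ and one private element $\hat s$ for each $s\in\cS$. The atom of $s$ is $s\cup\{\hat s\}$. Set $d=2|\cS|$.
\item Let $M_0$ be the indicator of $\cL$ in $\Gamma\times\Gamma$, and let $M^*$ be its frame.
\item The {\em position} of a vertical tile $s\times\{j\}$ is $(\hat s,j)$, and that of a horizontal tile $\{i\}\times s$ is $(i,\hat s)$. Give weight $2\lambda$ to each live cell, weight $\lambda|s|$ to the position of each allowed tile of shape $s$, and weight $1$ to the rest of $\Gamma\times\Gamma$.
\item An entry of $M^*$ in an inner row and an inner column has the weight of its pair of types. All other entries have weight $1$.
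\item Obtain $M$ from $M^*$ by independently flipping each entry of weight $w$ with probability $(1-w)/2$.
\end{enumerate}
\end{minipage}}
\end{center}

For a matrix $X$ over $\F$, let $\cost(X)$ be the total weight of the entries where $X$ differs from $M^*$, divided by $n^2$.

\subsection{The frame leaves little rank to spare}

Let $r_\omega\in\{0,1\}^{\cS}$ indicate the atoms kept by $\omega$, and let $U$ be the $G\times\cS$ incidence matrix of the shapes. Then $z_\omega=\tilde Ur_\omega$ over every field, where $\tilde U=\binom{U}{I}$.

\begin{lemma}\label{lem:spread}
If $W$ is a subspace of $\F^{\cS}$ of codimension $\ell$, then $\Pr_\omega[r_\omega\in W]\le2^{-\Omega(\ell)}$.
\end{lemma}

\begin{proof}
There is a set $J$ of $\ell$ coordinates such that a vector of $W$ is determined by its coordinates outside $J$. Call two atoms neighbors if they meet. Each atom has at most $\Delta^2$ neighbors, so some $J'\subseteq J$ of size $\Omega(\ell)$ has pairwise disjoint closed neighborhoods.

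Call an atom of $J'$ {\em free} if none of its neighbors is marked. These events are independent, and each has probability at least $1/2$. Reveal the marks outside $J'$, and then the marks of the atoms of $J'$ that are not free. Each remaining mark equals the corresponding coordinate of $r_\omega$ and affects no other coordinate. So at most one outcome of these marks gives a vector of $W$. If $f$ is the number of free atoms, then $\Pr[r_\omega\in W]\le\E[(1-p)^f]\le(1-p/2)^{|J'|}$.
\end{proof}

Given $X$ and a selection, let $X_0$ be the selected $\Gamma\times\Gamma$ block of $X$. Define the {\em defect} $D=HX_0H^{T}$, where $H=(I\;\;{-U})$. For $i,j\in G$,
\begin{equation}\label{eq:defect}
D_{i,j}=X_0(i,j)-\sum_{s\ni i}X_0(\hat s,j)-\sum_{s\ni j}X_0(i,\hat s)+\sum_{s\ni i,\ s'\ni j}X_0(\hat s,\hat s').
\end{equation}

\begin{lemma}\label{lem:defect}
Let $\rank_\F(X)\le d$ and $0<\theta\le1/16$. Suppose that $X$ differs from $M^*$ on at most a $\theta$ fraction of each of the three blocks involving outer rows or columns. Then $\rank_\F(D)=O(h(4\theta)K+1)$.
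\end{lemma}

\begin{proof}
Call an outer column {\em good} if it has errors in at most a $4\theta$ fraction of the selected rows and at most a $4\theta$ fraction of the outer rows. Call an outer row good if it has errors in at most a $4\theta$ fraction of the selected columns. By Markov's inequality, at least half of the outer columns and three quarters of the outer rows are good.

We first find a zero rectangle, by a variant of the greedy subspace construction of~\cite{Par}. Write the entries of $X$ as products $a\cdot b$ of row vectors and column vectors in $\F^d$. Start with $W=\{0\}$, and with the set $\mathcal C$ of good outer columns.

Suppose that more than half of the outer rows have their vector outside $W$. Each column of $\mathcal C$ is nonzero in at most a $4\theta$ fraction of the outer rows. So one of the rows outside $W$ is nonzero in at most an $8\theta$ fraction of $\mathcal C$. Add its vector to $W$, and remove from $\mathcal C$ the columns where it is nonzero.

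The process stops after at most $d$ steps. At that point $\mathcal C$ contains at least a $(1-8\theta)^d/2$ fraction of the outer columns. The set $\mathcal R$ of good outer rows with vector in $W$ contains at least a quarter of the outer rows, and $X$ vanishes on $\mathcal R\times\mathcal C$.

There are at most $2^{h(4\theta)|\Gamma|}$ subsets of $\Gamma$ of size at most $4\theta|\Gamma|$. Pass to the largest subset of $\mathcal C$ whose columns all have their errors in the same selected rows, and do likewise for $\mathcal R$. Each set still contains a $2^{-O(h(4\theta)K+1)}$ fraction of the outer lines.

Let $Q$ and $Q'$ be the matrices whose columns are the vectors $r_\omega$ of the seeds in $\mathcal C$ and $\mathcal R$, respectively. By Lemma~\ref{lem:spread}, both have rank $|\cS|-O(h(4\theta)K+1)$. Correcting at most $4\theta|\Gamma|$ rows and as many columns of a sub-matrix of $X$ gives
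$$\rank_\F\begin{pmatrix}X_0&\tilde UQ\\ (\tilde UQ')^{T}&0\end{pmatrix}\le d+8\theta|\Gamma|.$$
Append $O(h(4\theta)K+1)$ columns to $Q$ and $Q'$ so that both have full row rank. Each appended column raises the rank of the displayed matrix by at most one. Hence
$$\rank_\F\begin{pmatrix}X_0&\tilde U\\ \tilde U^{T}&0\end{pmatrix}\le d+O(h(4\theta)K+1).$$
Row and column operations turn $\tilde U$ into $\binom0I$ and the $G\times G$ block of $X_0$ into $D$. The two identity blocks then clear the rest of $X_0$. So the left side equals $2|\cS|+\rank_\F(D)=d+\rank_\F(D)$.
\end{proof}

\subsection{The cost of the tiles}

\begin{lemma}\label{lem:cost}
Let $\lambda$ be a sufficiently small constant. If $\Phi$ is satisfiable, then some $0,1$ matrix $X$ with $\Rbin(X)\le d$ has $\cost(X)=\lambda|\cL|/(4|\Gamma|^2)$. Otherwise, for each field $\F$, with high probability every $X$ with $\rank_\F(X)\le d$ has
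$$\cost(X)\ge\frac{\lambda(|\cL|+2\eta K^2)}{4|\Gamma|^2}.$$
\end{lemma}

\begin{proof}
Let $\Phi$ be satisfiable, and partition $\cL$ into allowed tiles. For each shape $s$ form the following rectangle. Its rows are the inner rows with type in $s\cup\{\hat s\}$. Its columns are the outer columns that keep this atom, and the inner columns of the types $j$ for which the vertical tile $s\times\{j\}$ is in the partition. Form a horizontal rectangle symmetrically. These $d$ rectangles are disjoint. Their sum differs from $M^*$ exactly at the positions of the tiles in the partition, whose weights add up to $\lambda|\cL|$.

Now let $\Phi$ be unsatisfiable, and assume Items~2 and~3 of Lemma~\ref{lem:tiling}. Suppose that $X$ has rank at most $d$ and violates the bound. By Lemma~\ref{lem:select}, there is a selection for which the errors of $X_0$ have total weight less than $\lambda(|\cL|+2\eta K^2)$, and the other three blocks have error fraction at most $2\lambda$. For small $\lambda$, Lemma~\ref{lem:defect} gives $\rank_\F(D)\le\delta K$.

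Let $e$ be the number of errors of weight $1$ in $X_0$. Call a cell of $G\times G$ {\em tainted} if one of the entries on the right side of~\eqref{eq:defect} is such an error. There are at most $\Delta^2e$ tainted cells.

A cell that is not live lies in no allowed tile. If it is also untainted, then all terms of~\eqref{eq:defect} vanish. So the support of $D$ has at most $\Delta^2e$ cells outside $\cL$. By Item~3 of Lemma~\ref{lem:tiling}, it has at most $\Delta^2e+\eta K^2$ cells inside $\cL$. Call a live cell {\em regular} if it is untainted and $D$ vanishes on it. The number of live cells that are not regular is
$$\rho\le2\Delta^2e+\eta K^2.$$

Call an allowed tile {\em used} if $X_0$ is nonzero at its position. For a live cell $c$, let $\kappa(c)$ be the number of used tiles containing $c$, increased by $2$ if $X_0(c)\ne1$. The errors of $X_0$ have total weight exactly $e+\lambda\sum_{c\in\cL}\kappa(c)$.

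By~\eqref{eq:defect}, a regular cell that lies in no used tile has $X_0(c)=0$. Therefore every regular cell has $\kappa(c)\ge1$, and it has $\kappa(c)\ge2$ unless it lies in exactly one used tile. Let $b$ be the number of live cells that do not lie in exactly one used tile. Then $\sum_c\kappa(c)\ge|\cL|+b-2\rho$.

Discard every used tile that meets another used tile. The remaining tiles are disjoint. A cell lies in at most $2\Delta$ tiles, so they miss at most $b+2\Delta^2b\le3\Delta^2b$ live cells. By Item~2 of Lemma~\ref{lem:tiling}, $b\ge\gamma K^2/(3\Delta^2)=4\eta K^2$. Since $\lambda\le1/(4\Delta^2)$, the errors of $X_0$ have total weight at least
$$e+\lambda\bigl(|\cL|+4\eta K^2-4\Delta^2e-2\eta K^2\bigr)\ge\lambda(|\cL|+2\eta K^2),$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:reduction-field}
There are a constant $\epsilon_1>0$ and a threshold $\tau$, computable in polynomial time from the tiling instance, such that for each field $\F$ the following holds with high probability. If $\Phi$ is satisfiable, the distance of $M$ to binary rank $d$ is at most $\tau$. Otherwise, the distance of $M$ to rank $d$ over $\F$ is at least $\tau+3\epsilon_1$.
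\end{theorem}

\begin{proof}
Let $\beta$ be the average of $(1-w)/2$ over all entries. Fix the tiling instance and a matrix $X$ over $\F$, and consider an entry of weight $w$. If $X$ agrees with $M^*$ there, it disagrees with $M$ with probability $(1-w)/2$. Otherwise it disagrees with $M$ with probability at least $(1+w)/2$. Thus $\E[\dist(M,X)]\ge\beta+\cost(X)$, with equality when $X$ is a $0,1$ matrix.

The value $\dist(M,X)$ depends only on which entries of $X$ equal $0$ and which equal $1$. By Fact~\ref{fact:zero}, matrices of rank at most $d$ give at most $2^{O(nd\log n)}=2^{o(n^2)}$ such patterns, as $n=2^{\Theta(d)}$. By Hoeffding's inequality and a union bound, with high probability $\dist(M,X)$ is within $o(1)$ of its expectation for all these matrices.

Since $|\Gamma|=O(K)$, we can choose a constant $\epsilon_1>0$ with $4\epsilon_1\le2\lambda\eta K^2/(4|\Gamma|^2)$. Set $\tau=\beta+\lambda|\cL|/(4|\Gamma|^2)+\epsilon_1/2$ and apply Lemma~\ref{lem:cost}.
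\end{proof}

\section{Proofs of Theorems~\ref{thm:binary} and~\ref{thm:field}}

\begin{proof}[Proof of the lower bounds]
In Constructions~2 and~3 we have $d\le\sqrt N\polylog N$ and $n=2^{O(d)}$. Once the tiling instance is drawn, each query to $M$ can be answered in time $\poly(N)$. In Construction~3 the random flip of an entry is drawn when it is first queried, and is stored for later use.

By Theorem~\ref{thm:reduction-binary}, an $\epsilon_0$-tester run on Construction~2 decides whether $\Phi$ is satisfiable, with error probability at most $1/3+o(1)$. By Theorem~\ref{thm:reduction-field}, so does an $\epsilon_1$-estimator run on Construction~3, if we compare its output with $\tau+3\epsilon_1/2$. The error can be reduced by repetition.

A running time of $2^{O(d^{2-\delta})}\poly(n)$, where we may assume $\delta<1$, would solve 3SAT in time $2^{N^{1-\delta/2+o(1)}}$. This contradicts Hypothesis~H. A running time of $\poly(d,\log n)$ would put 3SAT in $BPP$.
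\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:field}]
Let $q=|\F|$ and $s=Cd$, where $C$ is large in terms of $q$ and $\epsilon$. Sample a list $I$ of $s$ rows and a list $J$ of $s$ columns, uniformly and independently. Let $\alpha$ assign a vector of $\F^d$ to each member of $I$. For every column $j$, let $b^\alpha_j\in\F^d$ minimize the number of disagreements with $M$ on $I$, when these rows use $\alpha$. For every row $i$, let $a^\alpha_i\in\F^d$ minimize the number of disagreements on $J$, when the columns use $b^\alpha$. The matrix $X^\alpha=(a^\alpha_i\cdot b^\alpha_j)$ has rank at most $d$.

Let $(a^*_i\cdot b^*_j)$ be a closest matrix of rank at most $d$, at distance $\mu$ from $M$, and let $\alpha$ be the restriction of $a^*$ to $I$. By Hoeffding's inequality and a union bound over the $q^d$ vectors, replacing $b^*$ by $b^\alpha$ increases the expected distance by at most $\epsilon/40$. Conditioned on $I$, the same holds for then replacing $a^*$ by $a^\alpha$. Always $\dist(M,X^\alpha)\ge\mu$, so Markov's inequality gives $\dist(M,X^\alpha)\le\mu+\epsilon/2$ with probability at least $9/10$.

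There are $q^{ds}=2^{O(d^2)}$ assignments $\alpha$. Hence one further sample of $O(d^2)$ entries estimates all the distances $\dist(M,X^\alpha)$ up to $\epsilon/2$, with probability at least $9/10$. Output the smallest estimate. We query $I\times J$, and for each sampled entry we query the entry itself, its row on $J$ and its column on $I$. This takes $O(d^3)$ queries and time $2^{O(d^2)}$.
\end{proof}

Two further consequences follow from the same constructions. First, the non-negative rank lies between the real rank and the binary rank. So Theorem~\ref{thm:reduction-field} with $\F=\mathbb R$ gives the lower bound for estimating the distance to non-negative rank $d$.

Second, Theorem~\ref{thm:binary} survives a slack in the rank. If $M'$ is a disjoint union of at most $(1+\epsilon_0/2)d$ rectangles, then keeping only the $d$ largest changes less than an $\epsilon_0/2$ fraction of its entries. It is therefore just as hard to distinguish binary rank at most $d$ from being $(\epsilon_0/2)$-far from binary rank $(1+\epsilon_0/2)d$.

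Our constants $\epsilon_0$ and $\epsilon_1$ are small, and we do not know if the bounds persist when the rank may be exceeded by a large constant factor. Our proofs also do not cover the Boolean rank, where rectangles may overlap.

\section*{Declaration of generative AI usage}

This manuscript, including its proofs, was produced by an AI system. It has not been refereed.

\begin{thebibliography}{99}
\small
\bibitem{AIM} S. Aaronson, R. Impagliazzo and D. Moshkovitz. AM with multiple Merlins. {\em CCC}, 2014.
\bibitem{ABSS} S. Arora, L. Babai, J. Stern and Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. {\em J. Comput. Syst. Sci.} 54, 1997.
\bibitem{AKK} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. {\em STOC}, 1995.
\bibitem{BLWZ} M.-F. Balcan, Y. Li, D. P. Woodruff and H. Zhang. Testing matrix rank, optimally. {\em SODA}, 2019.
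\bibitem{Ban} F. Ban, V. Bhattiprolu, K. Bringmann, P. Kolev, E. Lee and D. P. Woodruff. A PTAS for $\ell_p$-low rank approximation. {\em SODA}, 2019.
\bibitem{BS} E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. {\em SIAM J. Comput.} 38, 2008.
\bibitem{Bsh23} N. H. Bshouty. On property testing of the binary rank. {\em MFCS}, 2023.
\bibitem{Bsh26} N. H. Bshouty. Nonadaptive one-sided testing of binary rank. arXiv:2611.14163, 2026.
\bibitem{CS} G. Carenini and C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276, 2026.
\bibitem{CIK} S. Chandran, D. Issac and A. Karrenbauer. On the parameterized complexity of biclique cover and partition. {\em IPEC}, 2016.
\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. {\em J. ACM} 54, 2007.
\bibitem{FJ} U. Feige and S. Jozeph. Universal factor graphs. {\em ICALP}, 2012.
\bibitem{FPR} R. Ferreira Pinto Jr., D. Palit and S. Raskhodnikova. Computational complexity in property testing. arXiv:2510.05927, 2025.
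\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. {\em J. ACM} 45, 1998.
\bibitem{GM} O. Goldreich and O. Meir. Bridging a small gap in the gap amplification of assignment testers. ECCC TR05-046, Comment 3, 2007; revised 2019.
\bibitem{JR} T. Jiang and B. Ravikumar. Minimal NFA problems are hard. {\em SIAM J. Comput.} 22, 1993.
\bibitem{KS} R. Krauthgamer and O. Sasson. Property testing of data dimensionality. {\em SODA}, 2003.
\bibitem{LWW} Y. Li, Z. Wang and D. P. Woodruff. Improved testing of low rank matrices. {\em KDD}, 2014.
\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{OAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. {\em J. Comput. Syst. Sci.} 43, 1991.
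\bibitem{Par} M. Parnas. Testing the binary rank with polynomial query complexity. arXiv:2609.10496, 2026.
\bibitem{PRR} M. Parnas, D. Ron and R. Rubinfeld. Tolerant property testing and distance approximation. {\em J. Comput. Syst. Sci.} 72, 2006.
\bibitem{PRS} M. Parnas, D. Ron and A. Shraibman. Property testing of the Boolean and binary rank. {\em Theory Comput. Syst.} 65, 2021.
\bibitem{RBG} L. R\'onyai, L. Babai and M. K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. {\em J. Amer. Math. Soc.} 14, 2001.
\bibitem{RS} R. Rubinfeld and M. Sudan. Robust characterizations of polynomials with applications to program testing. {\em SIAM J. Comput.} 25, 1996.
\bibitem{Spi} D. A. Spielman. Linear-time encodable and decodable error-correcting codes. {\em IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{Val76} L. G. Valiant. Universal circuits (preliminary report). {\em STOC}, 1976.
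\bibitem{Val77} L. G. Valiant. Graph-theoretic arguments in low-level complexity. {\em MFCS}, 1977.
\end{thebibliography}

\end{document}
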